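\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\WW}{\mathrm{W}}
\newcommand{\II}{\mathrm{I}}
\newcommand{\Ibar}{\overline{\mathrm{I}}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\toA}{\xrightarrow{\calA}}
\renewcommand{\le}{\leqslant}
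\renewcommand{\ge}{\geqslant}

\title{Closed $\calA$-$p$ Quasiconvexity and Relaxation:\\ a Short Proof by Penalisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Prosinski's theorem that, under a constant-rank differential constraint, the relaxation of a coercive integral functional with an extended real-valued integrand is the integral of the closed $\calA$-$p$ quasiconvex envelope. Both bounds are read off from one penalised cell formula. The proof uses neither measurable selection nor the duality theory of $\calA$-free Young measures. It also applies to Borel integrands, so the continuity assumption in the original theorem can be dropped.
\end{abstract}

\section{Introduction}

When an integral functional
$$ \II_F[V] := \int_\Omega F(V(x)) \dd x $$
fails to be lower semi-continuous, one looks for its lower semi-continuous envelope and asks whether this is again an integral. The answer depends on the growth of $F$ and on the convergence imposed on the fields $V$. We work with the convergence natural in compensated compactness,
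\begin{equation}\label{eqConv}
V_j \weak V \text{ in } \LL^p(\Omega;\R^n), \qquad \calA V_j \to \calA V \text{ in } \WW^{-1,p}(\Omega;\R^d),
\end{equation}
where $1<p<\infty$ and $\calA$ is a first-order operator of constant rank.

For gradients and integrands of $p$-growth, lower semi-continuity is governed by quasiconvexity (see \cite{Morrey52}, \cite{AcerbiFusco84}, \cite{Marcellini85}). Fonseca and M\"uller \cite{FonsecaMuller99} extended this theory to constant-rank operators and characterised the Young measures of $\calA$-free sequences by duality. The corresponding relaxation theorem, still with $p$-growth, is due to Braides, Fonseca and Leoni \cite{BFL00}. If $F$ may take the value $+\infty$, the relevant notion is closed quasiconvexity (see \cite{Pedregal97}). Kristensen \cite{Kristensen15} treated this case for $\calA=\mathrm{curl}$. For a general $\calA$, Prosinski \cite[Theorem 3.8]{Prosinski18} proved that if $F\colon\R^n\to(-\infty,\infty]$ is continuous and $F(\xi)\ge C|\xi|^p-C^{-1}$, then the relaxation of $\II_F$ under \eqref{eqConv} is $\II_{\Fbar}$, with $\Fbar$ the closed $\calA$-$p$ quasiconvex envelope of $F$.

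The proof in \cite{Prosinski18} is the only one of this theorem known to us. It chooses an almost optimal Young measure at every point and makes the choice measurable by the Kuratowski--Ryll-Nardzewski theorem. It then needs the homogeneous and non-homogeneous duality theorems of \cite{FonsecaMuller99} to show that the resulting measures are generated by $\calA$-free fields. The lower bound rests on the decomposition and localisation results of \cite{FonsecaMuller99}. The later analogue for spaces of mixed smoothness \cite{Prosinski21} also proceeds by measurable selection.

\subsection{Announcement of results}

Theorem \ref{thmMain} is Prosinski's theorem with $F$ only assumed to be Borel. Its proof uses none of the results just listed, and no lower semi-continuity or relaxation theorem for quasiconvex integrands. Besides basic measure theory and Sobolev space theory, we quote only the Fundamental Theorem of Young Measures and the classical multiplier theorem on the torus.

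The idea is to let the test field in the cell formula be arbitrary, and to charge it $k$ times the $q$-th power of its $\LL^q$ distance from the $\calA$-free fields, for a fixed $q\in(1,p)$. This produces finite continuous functions $R_k$, however irregular $F$ is. Since $q<p$, sequences bounded in $\LL^p$ can be cut along arbitrary measurable sets without affecting the constraint in the limit. Cutting gives the lower bound and pasting gives the upper bound, both with the integrand $\sup_k R_k$. The exponent $p$ is recovered because an optimal sequence cannot concentrate. Finally, Jensen's inequality for the envelope, which is the hardest step in \cite{Prosinski18}, follows by comparing the two bounds at a constant field.

Several ingredients are borrowed. The projection onto $\calA$-free fields, its effect on equiintegrable sequences and the passage to an exponent below $p$ come from \cite{FonsecaMuller99}. Encoding the constraint in a norm is an idea of Ansini, Dal Maso and Zeppieri \cite{ADZ14}, carried out for general $\calA$ under $p$-growth in \cite{DFF25}. Approximation from below by finite quasiconvex integrands is an established device for gradients (see \cite{Marcellini85}, \cite{Kristensen15}), as is freezing the limit field on small cubes (see \cite{Morrey52}, \cite{AcerbiFusco84}). The principle that minimising sequences are equiintegrable appears in \cite{KP92} and \cite{FMP98}. We prove the versions we need.

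Section 2 fixes the notation and introduces the auxiliary norm. Section 3 contains the proof of the theorem, followed by a characterisation of lower semi-continuity. The projection is constructed in the Appendix.

\section{Notation and preliminary results}

Throughout, $\Omega\subset\R^N$ is non-empty, open and bounded, $1<p<\infty$, and $q\in(1,p)$ is fixed. For matrices $A^1,\dots,A^N\in\R^{d\times n}$ we set
$$ \calA := \sum_{i=1}^N A^i\partial_i, \qquad \bbA(\zeta) := \sum_{i=1}^N \zeta_i A^i, $$
and we assume that the rank of $\bbA(\zeta)$ is the same for all $\zeta\in\R^N\setminus\{0\}$. As usual, $\WW^{-1,p}$ is the dual of $\WW^{1,p'}_0$, and on the torus it is the dual of $\WW^{1,p'}$.

We write $V_j\toA V$ on $\Omega$ when \eqref{eqConv} holds. This convergence is preserved by restriction to open subsets, by translations and by dilations. We may therefore assume that $\Omega\subset Q:=(0,1)^N$. Functions on subsets of $Q$ are extended by zero to $Q$ and regarded as functions on the torus $\T:=\R^N/\mathbb{Z}^N$. The norm of $\LL^r(\T)$ is denoted by $\|\cdot\|_r$. A sequence $W_j$ is \emph{$p$-equiintegrable} if $\sup_j\|W_j\one_{\{|W_j|>t\}}\|_p\to0$ as $t\to\infty$. Equivalently, it is bounded in $\LL^p$ and $\int_{E_j}|W_j|^p\dd x\to0$ whenever $|E_j|\to0$.

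We use the Fundamental Theorem of Young Measures in the following form (see \cite{Pedregal97}).

\begin{theorem}\label{thmYM}
Let $D$ be open and bounded. Every bounded sequence in $\LL^p(D;\R^n)$ has a subsequence $z_j$ that generates a family of probability measures $\{\nu_x\}_{x\in D}$, in the sense that $g(z_j)\weak\int g\dd\nu_x$ in $\LL^1(D)$ for all $g\in C_0(\R^n)$. For such a subsequence:

i) the same convergence holds for all continuous $g$ with $|g(\xi)|\le C(1+|\xi|^q)$;

ii) $\int_D\int g\dd\nu_x\dd x\le\liminf_j\int_D g(z_j)\dd x$ for all lower semi-continuous $g\colon\R^n\to[0,\infty]$;

iii) if $z_j'-z_j\to0$ in measure, then $z_j'$ generates the same family.
\end{theorem}

Next we record a version of the Riemann--Lebesgue lemma.

\begin{lemma}\label{lemRL}
If $\{g_m\}_{m\in\mathbb{N}}$ is bounded in $\LL^r(\T)$ with $1<r<\infty$, then $g_m(m\,\cdot)-\int_\T g_m\weak0$ in $\LL^r(Q)$. If $g_m=g$ does not depend on $m$, this also holds for $r=1$.
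\end{lemma}
\begin{proof}
These functions are bounded in $\LL^r(Q)$ and have mean zero on each cube of the grid of side $1/m$. Hence their integrals against any $\psi\in C(\overline Q)$ tend to zero, which suffices for $r>1$. For $r=1$, approximate $g$ in $\LL^1$ by bounded functions and note that $g\mapsto g(m\,\cdot)$ is an isometry of $\LL^1(\T)$.
\end{proof}

The constant-rank assumption enters only through the next lemma, which is proved in the Appendix. Let
$$ \calK := \Big\{ w\in\LL^p(\T;\R^n) \colon \calA w=0 \text{ on } \T,\ \int_\T w\dd x=0 \Big\}. $$

\begin{lemma}\label{lemS}
There is a linear operator $S$, bounded on $\LL^r(\T;\R^n)$ for every $r\in(1,\infty)$, that vanishes on $\calK$ and satisfies, for all $u\in\LL^p(\T;\R^n)$,
$$ u-Su\in\calK, \qquad \|Su\|_p\le C\|\calA u\|_{\WW^{-1,p}(\T)}+\Big|\int_\T u\dd x\Big|. $$
\end{lemma}

Our auxiliary norm is
$$ \|W\|_* := \|SW\|_q+\|W\|_{\WW^{-1,q}(\T)}. $$
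It satisfies $\|W\|_*\le C\|W\|_q$, and it is related to \eqref{eqConv} as follows.

\begin{lemma}\label{lemNorm}
Let $D\subset Q$ be open and let $W_j\in\LL^p(D;\R^n)$.

i) If $W_j\toA0$ on $D$, then $\|\one_EW_j\|_*\to0$ for every measurable $E\subset D$.

ii) If $\|W_j\|_*\to0$ and $W_j$ is $p$-equiintegrable, then $W_j\toA0$ on $D$.
\end{lemma}
\begin{proof}
i) Let $\varphi\in C_c^\infty(D)$. Since $\LL^p(\T)$ embeds compactly in $\WW^{-1,p}(\T)$, both $\varphi W_j$ and
$$ \calA(\varphi W_j)=\varphi\,\calA W_j+\bbA(\nabla\varphi)W_j $$
tend to zero in $\WW^{-1,p}(\T)$. So $\|\varphi W_j\|_*\to0$ by Lemma \ref{lemS}. H\"older's inequality with $1/s=1/q-1/p$ now gives
$$ \limsup_j\|\one_EW_j\|_*\le C\|\one_E-\varphi\|_s\,\sup_j\|W_j\|_p. $$
As $s<\infty$, the right-hand side can be made arbitrarily small by the choice of $\varphi$.

ii) The sequence is bounded in $\LL^p$ and tends to zero in distributions, so $W_j\weak0$ in $\LL^p$. Given $\varepsilon>0$, there is a $t$ such that $W_j=a_j+b_j$ with $|a_j|\le t$ and $\|b_j\|_p\le\varepsilon$ for all $j$. The sets $E_j:=\{|SW_j|>\varepsilon\}$ satisfy $|E_j|\to0$, and
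$$ \|SW_j\|_p\le\varepsilon+\|Sb_j\|_p+|E_j|^{1/(2p)}\|Sa_j\|_{2p}\le C\varepsilon+Ct|E_j|^{1/(2p)}. $$
Thus $SW_j\to0$ in $\LL^p$, and $\calA W_j=\calA SW_j\to0$ in $\WW^{-1,p}(D)$.
\end{proof}

\section{Closed $\calA$-$p$ quasiconvexity and relaxation}

The following definitions are those of \cite{Prosinski18}.

\begin{defi}
A probability measure $\nu$ on $\R^n$ with barycentre $\xi$ belongs to $\bbH^p_\xi$ if the constant family $\nu_x=\nu$ is generated by a weakly convergent sequence $v_j$ in $\LL^p(\Omega;\R^n)$ with $\calA v_j=0$. A function $G\colon\R^n\to(-\infty,\infty]$ is closed $\calA$-$p$ quasiconvex if it is lower semi-continuous and $G(\xi)\le\int G\dd\nu$ for all $\xi\in\R^n$ and $\nu\in\bbH^p_\xi$.
\end{defi}

\begin{defi}
The closed $\calA$-$p$ quasiconvex envelope $\Fbar$ is the pointwise supremum of all closed $\calA$-$p$ quasiconvex functions $G\le F$. The relaxation of $\II_F$ at $V\in\LL^p(\Omega;\R^n)$ is
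$$ \Ibar_F[V] := \inf\Big\{ \liminf_j\II_F[V_j] \colon V_j\toA V \text{ on } \Omega \Big\}. $$
\end{defi}

Until Subsection \ref{secMain} we assume that $F\colon\R^n\to[0,\infty]$ is Borel and that, for some $c>0$ and $\xi_0\in\R^n$,
\begin{equation}\label{eqStanding}
F(\xi)\ge c|\xi|^p \text{ for all } \xi, \qquad F(\xi_0)<\infty.
\end{equation}
For $k\in\mathbb{N}$ we introduce the penalised cell formula
\begin{equation}\label{eqCell}
R_k(\xi) := \inf\Big\{ \int_\T \big(F(u)+k|u-\xi-w|^q\big)\dd x \colon u\in\LL^p(\T;\R^n),\ w\in\calK \Big\}, \qquad R:=\sup_kR_k.
\end{equation}
One may think of $R_k$ as the usual cell formula applied to the Moreau--Yosida regularisation of $F$. Keeping $u$ as an unknown spares us any pointwise choice of minimisers.

The sequence $R_k$ is non-decreasing, and the pair $(u,w)=(\xi,0)$ shows that $0\le R\le F$. For each pair with $\int_\T F(u)\dd x<\infty$, for instance $(\xi_0,0)$, Minkowski's inequality shows that the $q$-th root of the integral in \eqref{eqCell} is $k^{1/q}$-Lipschitz in $\xi$. Therefore
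\begin{equation}\label{eqLip}
R_k^{1/q} \text{ is finite and Lipschitz on } \R^n.
\end{equation}
In particular $R_k$ is continuous with $q$-growth, $V\mapsto\int_\Omega R_k(V)\dd x$ is continuous on $\LL^q$, and $R$ is lower semi-continuous.

\subsection{Lower bound}

On each small cube, an admissible sequence provides competitors for \eqref{eqCell}.

\begin{proposition}\label{propLower}
For every $V\in\LL^p(\Omega;\R^n)$ we have $\int_\Omega R(V)\dd x\le\Ibar_F[V]$.
\end{proposition}
\begin{proof}
Let $V_j\toA V$ on $\Omega$. Fix $k\in\mathbb{N}$, $\xi\in\R^n$ and a cube $B=a+\ell Q\subset\Omega$. For $y\in Q$ put $u_j(y):=V_j(a+\ell y)$ and $u(y):=V(a+\ell y)$. By Lemma \ref{lemNorm} i) with $E=D=Q$, the fields $e_j:=S(u_j-u)$ tend to zero in $\LL^q$. Testing \eqref{eqCell} with $u_j$ and $u_j-u-e_j\in\calK$ gives
$$ R_k(\xi)\le\int_Q\big(F(u_j)+k|u-\xi+e_j|^q\big)\dd y. $$
Letting $j\to\infty$ and scaling back, we obtain
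\begin{equation}\label{eqCube}
|B|\,R_k(\xi)\le\liminf_j\int_BF(V_j)\dd x+k\int_B|V-\xi|^q\dd x.
\end{equation}
Let $\Omega_m$ be the union of the open dyadic cubes of side $2^{-m}$ contained in $\Omega$. Let $Z_m$ equal the mean of $V$ on each of these cubes, and zero elsewhere. Summing \eqref{eqCube} over the cubes yields
$$ \int_{\Omega_m}R_k(Z_m)\dd x\le\liminf_j\II_F[V_j]+k\|V-Z_m\|_q^q. $$
As $m\to\infty$ we have $Z_m\to V$ in $\LL^q(\Omega)$ and $|\Omega\setminus\Omega_m|\to0$. By \eqref{eqLip} it follows that $\int_\Omega R_k(V)\dd x\le\liminf_j\II_F[V_j]$. Monotone convergence in $k$ finishes the proof.
\end{proof}

\subsection{Quasiconvex envelope}

We now show that $R=\Fbar$, by a construction that will also give the upper bound. The first lemma says that competitors for $\Ibar_F$ need only converge in the auxiliary norm.

\begin{lemma}\label{lemNoConc}
If $U_j,V\in\LL^p(\Omega;\R^n)$ and $\|U_j-V\|_*\to0$, then $\Ibar_F[V]\le\liminf_j\II_F[U_j]$.
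\end{lemma}
\begin{proof}
Let $J$ be the infimum of $\liminf_j\II_F[U_j]$ over all such sequences. We must show that $\Ibar_F[V]\le J$, so assume $J<\infty$. Choose a new sequence with $\|U_j-V\|_*<1/j$ and $\II_F[U_j]<J+1/j$. Then $\II_F[U_j]\to J$, and $U_j$ is bounded in $\LL^p$ by \eqref{eqStanding}.

Let $E_j\subset\Omega$ be any measurable sets with $|E_j|\to0$. Let $U_j'$ equal $\xi_0$ on $E_j$ and $U_j$ elsewhere. Since $q<p$, H\"older's inequality gives $\|U_j'-U_j\|_q\to0$, so $\|U_j'-V\|_*\to0$. By the definition of $J$, and because $|E_j|F(\xi_0)\to0$,
$$ J\le\liminf_j\II_F[U_j']=J-\limsup_j\int_{E_j}F(U_j)\dd x. $$
Hence $\int_{E_j}|U_j|^p\dd x\to0$ by \eqref{eqStanding}. This shows that $U_j$, and so $U_j-V$, is $p$-equiintegrable. By Lemma \ref{lemNorm} ii) we have $U_j\toA V$, and therefore $\Ibar_F[V]\le J$.
\end{proof}

\begin{lemma}\label{lemUpper}
If $V_k\toA V$ on $\Omega$, then $\Ibar_F[V]\le\liminf_k\int_\Omega R_k(V_k)\dd x$.
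\end{lemma}
\begin{proof}
Fix $k$ and put $\alpha_k:=\int_\Omega R_k(V_k)\dd x+1/k$. By \eqref{eqLip} there is a simple function $Z_k=\sum_i\xi_i\one_{E_i}$, with $\{E_i\}$ a finite measurable partition of $\Omega$, such that $\|Z_k-V_k\|_q<1/k$ and $\sum_i|E_i|R_k(\xi_i)<\alpha_k$. Choose pairs $(u_i,w_i)$ in \eqref{eqCell} so that
$$ h_i:=F(u_i)+k|u_i-\xi_i-w_i|^q\in\LL^1(\T), \qquad \sum_i|E_i|\int_\T h_i\dd x<\alpha_k. $$
For an integer $m$ to be chosen, set
$$ U_k(x):=\sum_i\one_{E_i}(x)\,u_i(mx), \qquad W_k(x):=\sum_i\one_{E_i}(x)\,w_i(mx). $$
As $m\to\infty$, Lemma \ref{lemRL} gives $\int_{E_i}h_i(mx)\dd x\to|E_i|\int_\T h_i\dd x$ and $w_i(m\,\cdot)\toA0$ on $Q$. The latter implies $\|\one_{E_i}w_i(m\,\cdot)\|_*\to0$ by Lemma \ref{lemNorm} i). So we can fix $m$ with
$$ \II_F[U_k]+k\|U_k-Z_k-W_k\|_q^q<\alpha_k, \qquad \|W_k\|_*<1/k. $$
It follows that
$$ \|U_k-V\|_*\le C(\alpha_k/k)^{1/q}+C/k+\|V_k-V\|_*, $$
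and the last term tends to zero by Lemma \ref{lemNorm} i). If $\liminf_k\alpha_k=\infty$ there is nothing to prove. Otherwise $\|U_k-V\|_*\to0$ along a subsequence realising this lower limit, and Lemma \ref{lemNoConc} gives $\Ibar_F[V]\le\liminf_k\alpha_k$.
\end{proof}

\begin{proposition}\label{propEnvelope}
The function $R$ is closed $\calA$-$p$ quasiconvex, and $R=\Fbar$.
\end{proposition}
\begin{proof}
Let $\nu\in\bbH^p_\xi$, with an $\calA$-free generating sequence $v_j$. By Theorem \ref{thmYM} i) we have $v_j\toA\xi$ and, for each $k$,
$$ \lim_j\int_\Omega R_k(v_j)\dd x=|\Omega|\int R_k\dd\nu\le|\Omega|\int R\dd\nu. $$
Choose increasing indices $j(k)$ with $\int_\Omega R_k(v_{j(k)})\dd x\le|\Omega|\int R\dd\nu+1/k$. Proposition \ref{propLower} and Lemma \ref{lemUpper}, applied to the constant field $\xi$ and to $V_k=v_{j(k)}$, give
$$ |\Omega|\,R(\xi)\le\Ibar_F[\xi]\le|\Omega|\int R\dd\nu. $$
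As $R$ is lower semi-continuous, it is closed $\calA$-$p$ quasiconvex. Since $R\le F$, we get $R\le\Fbar$.

For the opposite inequality, fix $\xi$ with $R(\xi)<\infty$ and choose pairs $(u_k,w_k)$ in \eqref{eqCell} with
$$ \int_\T F(u_k)\dd x+k\|u_k-\xi-w_k\|_q^q\le R(\xi)+1/k. $$
By \eqref{eqStanding} the $u_k$ are bounded in $\LL^p$. So are the fields $v_k:=u_k-S(u_k-\xi)\in\xi+\calK$, and
\begin{equation}\label{eqClose}
u_k-v_k=S(u_k-\xi-w_k)\to0 \quad\text{in } \LL^q.
\end{equation}
The fields $v_k(k\,\cdot)$ are $\calA$-free and converge weakly to $\xi$ in $\LL^p(Q)$ by Lemma \ref{lemRL}. Pass to a subsequence along which they generate a family $\{\nu_x\}_{x\in Q}$. For $g\in C_0(\R^n)$, the same lemma shows that $x\mapsto\int g\dd\nu_x$ is the weak limit of the constants $\int_\T g(v_k)\dd x$, so it is constant almost everywhere. As $C_0(\R^n)$ is separable, $\nu_x$ equals a single measure $\nu$ for almost every $x$. Its barycentre is $\xi$ by Theorem \ref{thmYM} i), and restriction to $\Omega$ shows that $\nu\in\bbH^p_\xi$.

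By \eqref{eqClose}, the fields $u_k(k\,\cdot)$ also generate $\nu$ on $Q$. Let $G\le F$ be closed $\calA$-$p$ quasiconvex. Then $G^+:=\max(G,0)$ is lower semi-continuous and $G^+\le F$, so Theorem \ref{thmYM} ii) gives
$$ G(\xi)\le\int G^+\dd\nu\le\liminf_k\int_QF(u_k(kx))\dd x=\liminf_k\int_\T F(u_k)\dd x\le R(\xi). $$
Taking the supremum over $G$ yields $\Fbar(\xi)\le R(\xi)$.
\end{proof}

\subsection{Relaxation and necessity}\label{secMain}

The main theorem now follows. For continuous $F$ it is \cite[Theorem 3.8]{Prosinski18}.

\begin{theorem}\label{thmMain}
Let $F\colon\R^n\to(-\infty,\infty]$ be a Borel function with $F(\xi)\ge C|\xi|^p-C^{-1}$ for some $C>0$. Then, for every $V\in\LL^p(\Omega;\R^n)$,
$$ \Ibar_F[V]=\int_\Omega\Fbar(V(x))\dd x. $$
Moreover, $\Fbar$ is closed $\calA$-$p$ quasiconvex, and $\Ibar_F$ is the largest functional below $\II_F$ that is sequentially lower semi-continuous under \eqref{eqConv}.
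\end{theorem}
\begin{proof}
If $F\equiv\infty$, then $\Fbar\equiv\infty$ and the claims are trivial. Otherwise we may add a constant to $F$ and assume \eqref{eqStanding}. Proposition \ref{propLower} and Lemma \ref{lemUpper} with $V_k=V$ give
$$ \int_\Omega R(V)\dd x\le\Ibar_F[V]\le\liminf_k\int_\Omega R_k(V)\dd x\le\int_\Omega R(V)\dd x. $$
By Proposition \ref{propEnvelope}, $R$ equals $\Fbar$ and is closed $\calA$-$p$ quasiconvex. Since $\int_\Omega R_k(V_k)\dd x\le\Ibar_F[V_k]$ for any fields $V_k$, Lemma \ref{lemUpper} also shows that $\Ibar_F$ is sequentially lower semi-continuous. By definition, $\Ibar_F$ lies below $\II_F$ and above every sequentially lower semi-continuous minorant of $\II_F$.
\end{proof}

\begin{remark}
In \cite[Remark 1]{Prosinski18}, an example attributed to \cite{BFL00} is taken to indicate that continuity of $F$ cannot be dropped. There $N=1$, $n=2$, $\calA v=v_2'$, and $F(v)=(v_1\mp1)^2+v_2^2$ according as $v_2$ is rational or irrational. The example does not contradict Theorem \ref{thmMain}. Under the exact constraint $\calA v=0$, the component $v_2$ is constant on an interval, so one branch of $F$ must be used throughout, and this causes non-locality. Under \eqref{eqConv}, uniformly vanishing perturbations of $v_2$ are admissible, and they can select either branch at each point. The non-local formula quoted in that remark therefore does not apply to \eqref{eqConv}. The relaxed integrand is $\Fbar(v)=\max(|v_1|-1,0)^2+v_2^2$. Indeed, this function is a convex minorant of $F$, while $\Fbar$ is convex in $v_1$ and, being lower semi-continuous, is at most $(|v_1|-1)^2+v_2^2$.
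\end{remark}

The following equivalence is obtained in \cite[Theorem 3.12]{Prosinski18} for real-valued $F$, assuming that the characteristic cone of $\calA$ spans $\R^n$. Neither assumption is needed.

\begin{corollary}
Let $F$ be as in Theorem \ref{thmMain}. Then $\II_F$ is sequentially lower semi-continuous under \eqref{eqConv} if and only if $F$ is closed $\calA$-$p$ quasiconvex.
\end{corollary}
\begin{proof}
By Theorem \ref{thmMain}, lower semi-continuity is equivalent to $\II_F=\II_{\Fbar}$. Testing with constant fields shows that this is equivalent to $F=\Fbar$. Since $\Fbar$ is the largest closed $\calA$-$p$ quasiconvex minorant of $F$, the claim follows.
\end{proof}

\section{Appendix}

Lemma \ref{lemS} is the projection lemma of Fonseca and M\"uller \cite{FonsecaMuller99}. To keep the paper self-contained we derive it from the classical multiplier theorem (see \cite{SteinWeiss71}).

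\begin{theorem}\label{thmMult}
If $\Theta\in C^\infty(\R^N\setminus\{0\})$ is positively homogeneous of degree $0$, then
$$ f\mapsto\sum_{\lambda\in\mathbb{Z}^N\setminus\{0\}}\Theta(\lambda)\widehat f(\lambda)e^{2\pi\mathrm{i}\lambda\cdot x} $$
defines a bounded operator on $\LL^r(\T)$ for every $r\in(1,\infty)$.
\end{theorem}

Smoothness of the symbols is obtained from the characteristic polynomial, as in Decell \cite{Decell65} and Rai\c{t}\u{a} \cite{Raita19}.

\begin{proof}[Proof of Lemma \ref{lemS}]
For $\zeta\ne0$ the symmetric matrix $M(\zeta):=\bbA(\zeta)^T\bbA(\zeta)$ has kernel $\ker\bbA(\zeta)$, of fixed dimension $\kappa$. Thus $\det(t\,\Id-M(\zeta))=t^\kappa\chi_\zeta(t)$, where the coefficients of $\chi_\zeta$ are polynomials in $\zeta$ and its roots are the non-zero eigenvalues of $M(\zeta)$. By the spectral theorem, the orthogonal projection onto $\ker\bbA(\zeta)$ is
$$ \bbP(\zeta)=\chi_\zeta(M(\zeta))/\chi_\zeta(0). $$
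So $\bbP$ is smooth away from the origin. It is also even and homogeneous of degree $0$. The matrix $\bbA^+:=(M+\bbP)^{-1}\bbA^T$ is smooth as well, and $\bbA^+\bbA=\Id-\bbP$. It is homogeneous of degree $-1$, because $\bbA^T$ takes values in $(\ker M)^\perp$, where $M+\bbP$ agrees with $M$.

Define $S$ by
$$ \widehat{Su}(0):=\widehat u(0), \qquad \widehat{Su}(\lambda):=(\Id-\bbP(\lambda))\widehat u(\lambda) \quad\text{for } \lambda\ne0. $$
It maps real fields to real fields, and it is bounded on each $\LL^r$ by Theorem \ref{thmMult}. A field $w\in\LL^p(\T;\R^n)$ lies in $\calK$ exactly when $\widehat w(0)=0$ and $\widehat w(\lambda)\in\ker\bbA(\lambda)$ for all $\lambda\ne0$. Hence $S$ vanishes on $\calK$ and $u-Su\in\calK$.

Finally, $\calA u$ annihilates constants. By Poincar\'e's inequality and the Hahn--Banach theorem, we may write $\calA u=\sum_i\partial_ig_i$ with $\|g_i\|_p\le C\|\calA u\|_{\WW^{-1,p}(\T)}$. For $\lambda\ne0$ this gives
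$$ \widehat{Su}(\lambda)=\bbA^+(\lambda)\bbA(\lambda)\widehat u(\lambda)=\sum_{i=1}^N\lambda_i\bbA^+(\lambda)\,\widehat{g_i}(\lambda). $$
The required estimate follows from Theorem \ref{thmMult}, applied to the entries of $\zeta_i\bbA^+(\zeta)$.
\end{proof}

\end{document}
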